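\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Si}{S_{\text{int}}}
\numberwithin{equation}{section}

\title{Multiple wrapping interactions and the $2$-point function of composite operators at all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify wrapping interactions at every genus and sum them according to the number of times they wrap. The analysis applies to any theory of $U(N)$ matrix fields with single-trace interactions, including $\mathcal N=4$ SYM. We construct one linear operator $\TT$ such that the diagrams of $\langle\Op_1\Op_2\rangle$ that wrap at least $w$ times add up to $\langle\Op_1\,\TT^w\Op_2\rangle$, exactly in $N$ and to all orders in the coupling. This operator is a conditional average in the same theory with gauge group $U(2N|N)$. For operators of length $R$ we give spectator matrices that select the wrapping diagrams of all genera, and show that such matrices exist precisely if $N\ge2R$. For operators of maximal charge, $w$-fold wrapping at genus $H$ requires $\max(Rw,\,2H+w+1-R)$ loops, and this bound is sharp. In a quartic toy model the planar expansion in $w$ converges in the whole cut plane of the coupling.
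\end{abstract}

\tableofcontents

\section{Introduction}

In the AdS/CFT correspondence \cite{Maldacena}, closed string energies are compared with the scaling dimensions of single-trace operators of $\mathcal N=4$ super Yang-Mills (SYM) theory. In the planar limit these operators behave like spin chains \cite{MZ}, with an interaction range that grows with the loop order. Once the range reaches the length $R$ of the operator, diagrams appear that encircle it. These wrapping interactions are missed by the asymptotic Bethe ansatz \cite{BDS}.

Sieg and Torrielli \cite{ST} described them in a model-independent way. They compared the genus $h$ of a diagram of the $2R$-point Green function with the genus $H$ of the resulting diagram of the $2$-point function, and found $h-2\le H\le h$. A diagram is wrapping if its genus drops even after the cyclic symmetry of the operators has been exploited. They showed that spectator fields recognize the planar wrapping diagrams, and that these start at order $g^{2R}$. They also showed that their criterion fails for $H\ge1$, and they left open whether suitable spectator matrices exist in general. Their method does not separate single from multiple wrapping.

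Planar wrapping corrections in $\mathcal N=4$ SYM have since been computed from Feynman diagrams \cite{FSSZ}, from L\"uscher's formula \cite{BJ}, and to all orders from the quantum spectral curve \cite{QSC}. The diagrammatic classification has been refined for deformations of the theory \cite{FSW}. In the planar fishnet theory, multiple wrappings are powers of a graph-building operator \cite{GK}. The all-order results rely on planarity, together with integrability or a very restricted set of diagrams.

Related structures are known for random matrices. The planar double-trace vertex of \cite{ST} is a second order free cumulant \cite{CMSS}. Borot and Garcia-Failde \cite{BGF} interpreted these cumulants as sums over fully simple maps, which are defined at every genus and form a subclass of the wrapping diagrams. The number of wrappings is a distance on the dual graph, and such distances are well understood for planar one-matrix models \cite{BG}. The closest precursor of our main result is the transfer matrix for the geodesic distance in dynamical triangulations \cite{KKMW}, which also exists on surfaces with handles \cite{Watabiki}. It acts on boundary loops, is built by enumerating layers of triangles, and is not symmetric in the two boundaries.

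Here we show that every theory of matrix fields with single-trace interactions has an exact graph-building operator $\TT$ at finite $N$. The connected diagrams of all genera that wrap at least $w$ times sum to
\begin{equation}\label{intro}
\W_{\ge w}(\Op_1,\Op_2)=\langle\Op_1\,\TT^w\Op_2\rangle_c\,.
\end{equation}
The operator is given in closed form by the action of the theory. It acts on the ordinary composite operators, and it is symmetric with respect to their interacting $2$-point function. No diagram has to be inspected to apply \eqref{intro}. The construction uses the known fact that a color block of negative size cancels an ordinary one \cite{Vafa,OT}. To our knowledge, its use to measure the wrapping number is new.

We proceed as follows.

In Section \ref{s2} we fix the notation and show that only $H=h$ and $H=h-1$ occur.

In Section \ref{s3} we define the wrapping number and solve the spectator problem at all genera.

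In Section \ref{s4} we construct $\TT$ and prove \eqref{intro}.

In Section \ref{s5} we take the planar limit, in which the ordinary wrapping contribution generates all multiple wrappings.

In Section \ref{s6} we apply the results to a toy model.

In Appendix \ref{app} we determine the loop orders at which a given genus and wrapping number occur.

\section{The $2$-point function and its genus}\label{s2}

\subsection{Building blocks}

The fields $\phi_a$ are $N\times N$ matrices, and the label $a$ collects flavor, spin and position. The action is
\begin{equation}\label{action}
S[\phi]=\tfrac12(\Delta^{-1})^{ab}\tr(\phi_a\phi_b)+\Si[\phi]\,,\qquad
\Si[\phi]=\sum_{k\ge1}g^k\,v^{a_1\dots a_{k+2}}\tr(\phi_{a_1}\cdots\phi_{a_{k+2}})\,.
\end{equation}
Gauge theories are included, with their gauge fixing terms and ghosts. Note that \eqref{action} makes sense for matrices of any size. A composite operator is a polynomial in traces of products of the fields. It need not be local.

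We write $\langle\,\cdot\,\rangle$ and $\langle\,\cdot\,\rangle_0$ for the normalized averages in the interacting and the free theory, and $\langle\Op_1\Op_2\rangle_c=\langle\Op_1\Op_2\rangle-\langle\Op_1\rangle\langle\Op_2\rangle$. All averages are formal power series in $g$.

A diagram $\Gamma$ of $\langle\Op_1\Op_2\rangle$ is a ribbon graph \cite{tHooft}. It contains interaction vertices, and one further vertex for each trace in the operators. We call its index loops \emph{faces}. If there are $F$ faces, its value is $N^FI(\Gamma)$, where $I(\Gamma)$ contains the couplings, integrals, symmetry factors and fermionic signs. Our arguments concern only the color factor, so they do not depend on the regularization of $I(\Gamma)$.

A \emph{gap} of an operator is a position between two adjacent fields in a trace. We denote by $A$ and $B$ the sets of faces that pass through a gap of $\Op_1$ and of $\Op_2$, respectively.

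\subsection{Genus of the Green function and of the $2$-point function}\label{s22}

Let both operators be single traces of length $R$, and let $\Gamma$ be connected and of genus $H$. Removing the operators leaves a diagram of the Green function $V_{2R}$. As in \cite{ST}, its genus $h$ is found by attaching all $2R$ legs to one vertex at infinity. This amounts to opening each operator at a gap and replacing $\tr(X)\tr(Y)$ by $\tr(XY)$. The $R^2$ choices of gaps give the representatives of $\Gamma$ that differ by cyclic permutations. The diagram is wrapping if the smallest $h$ among them equals $H+1$.

The replacement removes one vertex and keeps all lines. If the two gaps lie on the same face, this face splits into two. The Euler character is then unchanged, and $h=H$. Otherwise the two faces merge, the Euler character drops by two, and $h=H+1$. Hence:

\emph{Every representative has $h=H$ or $h=H+1$, so the value $H=h-2$ is never attained. At every genus,}
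\begin{equation}\label{criterion}
\Gamma\text{ is wrapping}\quad\Longleftrightarrow\quad A\cap B=\emptyset\,.
\end{equation}

We will also need this criterion in terms of color structures. Up to a power of $N$, the color factor of a diagram of $V_{2R}$ is
\begin{equation}
C_\sigma=\prod_{\text{cycles }(r_1\dots r_m)\text{ of }\sigma}\tr\big(T^{b_{r_1}}\cdots T^{b_{r_m}}\big)\,,\qquad\sigma\in S_{2R}\,,
\end{equation}
where the $T^b$ are the generators of $U(N)$. Let $\gamma=(1\dots R)(R+1\dots2R)$. The faces through the operators are the cycles of $\gamma\sigma$. The contraction of $C_\sigma$ with the operators is therefore $N^{\#(\gamma\sigma)}$, where $\#$ counts cycles. By \eqref{criterion}, the diagram is wrapping precisely if $\gamma\sigma\in S_R\times S_R$, that is, if no trace in $C_\sigma$ mixes ingoing and outgoing legs.

\section{Wrapping diagrams at arbitrary genus}\label{s3}

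\subsection{Definition of the wrapping number}\label{s31}

We call two faces \emph{neighbors} if they meet at an interaction vertex. Let $d(f)$ be the least number of steps between neighbors that lead from $A$ to the face $f$. The \emph{wrapping number} is
\begin{equation}\label{wdef}
w(\Gamma)=\min_{f\in B}d(f)\,.
\end{equation}
This definition applies to arbitrary composite operators, and it is symmetric in $\Op_1$ and $\Op_2$. The non-wrapping diagrams have $w(\Gamma)=0$. One has $w(\Gamma)=\infty$ precisely if no connected piece of $\Gamma$ touches both operators. These diagrams sum to $\langle\Op_1\rangle\langle\Op_2\rangle$.

To justify the name, take a set of faces that contains $A$ and is disjoint from $B$. The lines on its boundary form closed loops that separate the two operators. We call such a boundary a wrapping cycle.

For finite $w=w(\Gamma)$, the sets $\{f:d(f)<j\}$ with $j=1,\dots,w$ give $w$ wrapping cycles. No two of them share a vertex, since $d$ takes at most two consecutive values around an interaction vertex. Conversely, a chain of $w$ steps from $A$ to $B$ uses $w$ vertices, and every wrapping cycle passes through one of them. Thus $w(\Gamma)$ is the largest number of wrapping cycles without common vertices.

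We denote by $\W_w$ the sum of all diagrams with wrapping number $w$, and by $\W_{\ge w}$ the sum of those with $w\le w(\Gamma)<\infty$.

\subsection{Spectator matrices}\label{s32}

Consider again single traces of length $R$. We insert a constant matrix $\psi$ into every gap of $\Op_1$, and a matrix $\hat\psi$ into every gap of $\Op_2$. Each face then contributes the trace of the spectators it passes, instead of a factor $N$. Suppose that
\begin{equation}\label{spec}
\psi\hat\psi=\hat\psi\psi=0\,,\qquad\tr\psi^k=\tr\hat\psi^k=N\quad\text{for }1\le k\le R\,.
\end{equation}
A face in $A\cap B$ then gives zero, and every other face still gives $N$. By \eqref{criterion}, the connected $2$-point function with spectators is exactly $\W_{\ge1}$, at all genera.

For $N\ge2R$ the conditions \eqref{spec} are solved by
\begin{equation}\label{psi}
\begin{gathered}
\psi=\operatorname{diag}(x_1,\dots,x_R,0,\dots,0)\,,\qquad
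\hat\psi=\operatorname{diag}(0,\dots,0,x_1,\dots,x_R)\,,\\
\prod_{r=1}^R(x-x_r)=\sum_{k=0}^R(-1)^k\binom Nk x^{R-k}\,.
\end{gathered}
\end{equation}
Indeed, the first $R$ elementary symmetric functions of the $x_r$ agree with those of $N$ numbers equal to one. By Newton's identities the first $R$ power sums agree as well.

For $N<2R$ no insertion of any kind can work. Write $N+1=p+p'$, with $p$ and $p'$ differing by at most one. Both lie between $1$ and $\min(R,N)$. Let $J$ consist of $p$ ingoing and $p'$ outgoing legs. Antisymmetrizing $N+1$ fundamental indices gives zero, so
\begin{equation}\label{anti}
\sum_{\pi\in S_J}\operatorname{sgn}(\pi)\,C_{\gamma^{-1}\pi}=0\,.
\end{equation}
The wrapping terms in this sum are those with $\pi\in S_p\times S_{p'}$. Their contraction with the operators is
\begin{equation}
N^{2R-N-1}\,\frac{N!}{(N-p)!}\,\frac{N!}{(N-p')!}\ne0\,,
\end{equation}
where we used $\sum_{\pi\in S_p}\operatorname{sgn}(\pi)N^{\#\pi}=N(N-1)\cdots(N-p+1)$. A spectator insertion acts linearly on color tensors, so it maps \eqref{anti} to zero. We conclude:

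\emph{Spectators in the $U(N)$ theory that reproduce the wrapping part of every color structure exist if and only if $N\ge2R$. In that case \eqref{psi} is a solution.}

Newton's identities also settle the equations posed in \cite{ST}, namely $\tr\psi=1$ and $\tr\psi^k=0$ for $2\le k\le n$. They state that the $k$-th elementary symmetric function of the eigenvalues is $1/k!$ for $k\le n$. A solution therefore exists precisely if $N\ge n$. One can take the roots of $\sum_{k=0}^n(-1)^kx^{n-k}/k!$ as its non-zero eigenvalues.

\section{The wrapping operator}\label{s4}

\subsection{Definition and result}\label{s41}

We now enlarge the color space. This removes the restriction on $N$ and resolves the wrapping number. Let each $\Phi_a$ be a matrix with $3\times3$ blocks. We label the blocks by $0,\frac12,1$ and give them the sizes $N,N',N$. We hold $\Phi_{00}=\phi$ fixed, and denote by $\langle\,\cdot\,\rangle'_0$ the normalized free average over the other eight blocks. The \emph{wrapping operator} is
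\begin{equation}\label{Tdef}
(\TT\Op)(\phi)=\Big\langle e^{-\Si[\Phi]+\Si[\phi]}\;\Op(\Phi_{11})\Big\rangle'_0\,\Big|_{N'=-N}\,.
\end{equation}
At each order in $g$ the average is a polynomial in $N'$ and in traces of $\phi$. The substitution $N'=-N$ is therefore well defined, and $\TT\Op$ is again a composite operator. Equivalently, the middle block is odd and the gauge group is $U(2N|N)$ \cite{Vafa,OT}.

The operator is normalized,
\begin{equation}\label{T1}
\TT1=1\,.
\end{equation}
Indeed, every vertex of $\Si[\Phi]-\Si[\phi]$ touches a face whose label is not $0$. If no operator is present, this face can carry the label $\frac12$ as well as $1$, and it contributes $N'+N=0$. Thus $\TT\Op$ is the average of $\Op(\Phi_{11})$ at given $\Phi_{00}$ in the $U(2N|N)$ theory.

Our main result is the following.

\emph{For every action \eqref{action}, every $N$, all composite operators and all $w\ge0$, one has to all orders in $g$}
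\begin{equation}\label{main}
\W_{\ge w}(\Op_1,\Op_2)=\langle\Op_1\,\TT^w\Op_2\rangle-\langle\Op_1\rangle\langle\Op_2\rangle\,.
\end{equation}

For $w=0$ there is nothing to show. For $w\ge1$ we prove \eqref{main} in the next two subsections.

\subsection{Feynman rules for the iterated operator}

Iterating \eqref{Tdef} produces a chain of block matrices $\Phi^{(1)},\dots,\Phi^{(w)}$. We label the blocks of $\Phi^{(j)}$ by $j-1$, $j-\frac12$, $j$, and call its first and last diagonal blocks $\phi^{(j-1)}$ and $\phi^{(j)}$. Consecutive matrices share one diagonal block. With $Z=\langle e^{-\Si[\phi]}\rangle_0$ one finds
\begin{equation}\label{chain}
\begin{aligned}
\langle\Op_1\,\TT^w\Op_2\rangle&=\frac1Z\Big\langle e^{-S_w}\,\Op_1(\phi^{(0)})\,\Op_2(\phi^{(w)})\Big\rangle_0\,\Big|_{N'=-N}\,,\\
S_w&=\sum_{j=1}^w\Si[\Phi^{(j)}]-\sum_{j=1}^{w-1}\Si[\phi^{(j)}]\,,
\end{aligned}
\end{equation}
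where the free average is taken once over every block.

We expand the traces in $S_w$ into blocks, so that each gap of a vertex receives a label in $\{0,\frac12,1,\dots,w\}$. A labelled vertex occurs in the first sum once for each interval $[j-1,j]$ that contains all its labels. There are two such intervals only if all labels equal an integer $j$ with $0<j<w$, and then the second sum removes one copy. Hence a labelled vertex has its original coefficient if its labels lie in a common interval $[j-1,j]$. Otherwise it is absent.

The propagators are those of the original theory, and they keep the label constant along each face. A face with label $c$ contributes $N$ for integer $c$, and $N'=-N$ for half-integer $c$. The diagrams of \eqref{chain} are thus the diagrams $\Gamma$ of the $U(N)$ theory, each multiplied by
\begin{equation}\label{chi}
\chi_w(\Gamma)=\sum_c\ \prod_f(-1)^{2c(f)}\,.
\end{equation}
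The sum runs over the labellings $c$ of the faces that obey
\begin{equation}\label{rules}
c=0\text{ on }A\,,\qquad c=w\text{ on }B\,,\qquad
\lceil c(f)\rceil-\lfloor c(f')\rfloor\le1\ \text{ for all neighbors }f,f'\,.
\end{equation}

\subsection{The sum over labels}

It remains to show that
\begin{equation}\label{chival}
\chi_w(\Gamma)=\begin{cases}1&\text{if }w(\Gamma)\ge w\,,\\0&\text{otherwise}\,.\end{cases}
\end{equation}
Write $c(f)=n(f)+\frac12s(f)$, with integer $n(f)$ and $s(f)\in\{0,1\}$. The last condition in \eqref{rules} reads $n(f)+s(f)-n(f')\le1$. It involves only one of the variables $s$ at a time. The conditions \eqref{rules} are therefore equivalent to the following.
\begin{enumerate}
\item[(i)] The function $n$ takes values in $\{0,\dots,w\}$, vanishes on $A$, equals $w$ on $B$, and changes by at most one between neighbors.
\item[(ii)] The value $s(f)=1$ is allowed only if $f\notin A$, $n(f)<w$, and $f$ has no neighbor $f'$ with $n(f')=n(f)-1$.
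\end{enumerate}
For fixed $n$ the sum over $s$ factorizes. Each face for which $s(f)=1$ is allowed gives a factor $1-1=0$. Hence $\chi_w(\Gamma)$ counts the functions $n$ that obey (i) and
\begin{enumerate}
\item[(iii)] Every face $f\notin A$ with $n(f)<w$ has a neighbor $f'$ with $n(f')=n(f)-1$.
\end{enumerate}

Condition (i) gives $n(f)\le\min(d(f),w)$. If $n(f)<w$, condition (iii) provides a chain of neighbors along which $n$ decreases by one at each step. This chain can only stop in $A$, so $d(f)\le n(f)$. The only candidate is therefore
\begin{equation}
n(f)=\min\big(d(f),w\big)\,.
\end{equation}
This function obeys (iii), and it obeys all of (i) except possibly $n=w$ on $B$. That last condition is the statement $w(\Gamma)\ge w$. This proves \eqref{chival}.\footnote{The sum \eqref{chi} is the Euler character of a complex of graph homomorphisms into a path. Such complexes are studied in \cite{BK}.}

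The argument did not assume that $\Gamma$ is connected. Vacuum pieces have $d=\infty$, keep their value, and cancel against $Z$. Subtracting the diagrams with $w(\Gamma)=\infty$ gives \eqref{main}.

\subsection{Properties of the wrapping operator}

Setting $\Op_1=1$ in \eqref{main} gives $\langle\TT\Op\rangle=\langle\Op\rangle$, so \eqref{main} is the same as \eqref{intro}. Since the wrapping number is symmetric in the two operators,
\begin{equation}\label{sym}
\langle\Op_1\,\TT\Op_2\rangle=\langle(\TT\Op_1)\,\Op_2\rangle\,.
\end{equation}
The contributions of fixed wrapping number and their generating function are
\begin{equation}
\W_w=\big\langle\Op_1\,\TT^w(1-\TT)\,\Op_2\big\rangle\,,\qquad
\sum_{w\ge0}y^w\,\W_w=\Big\langle\Op_1\,\frac{1-\TT}{1-y\TT}\,\Op_2\Big\rangle\,.
\end{equation}
For $w=1$, \eqref{main} is the spectator method of Subsection \ref{s32} in the $U(2N|N)$ theory, with $\psi$ and $\hat\psi$ the projectors onto the first and the last block. The same pair now serves for all $R$ and $N$.

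\section{Planar contributions with multiple wrapping}\label{s5}

We rescale the fields so that the action has an overall factor $N$, and keep $\lambda=g^2N$ fixed. Let $t_\alpha$ be the single traces of the rescaled fields divided by $N$, and let $\bar t_\alpha$ be their planar averages. We define
\begin{equation}
\mathsf G_{\alpha\alpha'}=\lim_{N\to\infty}N^2\langle t_\alpha t_{\alpha'}\rangle_c\,,\qquad
(\mathsf W_{\ge w})_{\alpha\alpha'}=\lim_{N\to\infty}N^2\,\W_{\ge w}(t_\alpha,t_{\alpha'})\,.
\end{equation}
The matrix $\mathsf W=\mathsf W_{\ge1}$ is the planar wrapping contribution of \cite{ST}.

In \eqref{Tdef} each face gives $\pm N$, or $N$ times one of the $t_\alpha$ if it carries fields $\phi$. A connected piece of genus $H$ with $m$ insertions of $t_\alpha(\Phi_{11})$ is therefore $N^{2-2H-2m}$ times a polynomial in the $t_\alpha$. The pieces with $m=0$ cancel by \eqref{T1}. Let $\tau_\alpha(t)$ be the sum of the planar pieces with one insertion of $t_\alpha$. For every polynomial $Q$ it follows that
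\begin{equation}
\TT\,Q(t)=Q\big(\tau(t)\big)+O(N^{-2})\,.
\end{equation}
At each order in $g$ the remainder is a polynomial in $N^{-2}$ and the $t_\alpha$.

Large $N$ factorization gives
\begin{equation}
\langle Q(t)\rangle=Q(\bar t)+O(N^{-2})\,,\qquad
N^2\langle t_\alpha\,Q(t)\rangle_c=\sum_{\alpha'}\mathsf G_{\alpha\alpha'}\,\partial_{\alpha'}Q(\bar t)+O(N^{-2})\,.
\end{equation}
The first relation and $\langle\TT t_\alpha\rangle=\langle t_\alpha\rangle$ imply $\tau(\bar t)=\bar t$. We apply the second to the $w$-th iterate of $\tau$. With $\mathsf T_{\alpha\alpha'}=\partial_\alpha\tau_{\alpha'}(\bar t)$, the chain rule and \eqref{main} yield
\begin{equation}\label{planar}
\mathsf W_{\ge w}=\mathsf G\,\mathsf T^w\,,\qquad\text{in particular}\qquad\mathsf W=\mathsf G\,\mathsf T\,.
\end{equation}
Inverting $\mathsf G$ gives $\mathsf W_{\ge w}=\mathsf W(\mathsf G^{-1}\mathsf W)^{w-1}$. All planar multiple wrappings are thus fixed by the $2$-point function and its ordinary wrapping part. The intermediate sums run over single traces of all lengths, including non-local ones.

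\section{A quartic toy model}\label{s6}

We consider the zero-dimensional version of the scalar model in \cite{ST},
\begin{equation}
S=N\tr\Big(\tfrac12\phi^2+\tfrac\lambda4\phi^4\Big)\,.
\end{equation}

\subsection{Lowest orders at finite $N$}

Let $\Op=\tr\phi^2$. The dependence of $\TT\Op$ on $\phi$ starts at order $\lambda^2$, where loops of lines separate the operator from two external fields $\phi$. A single loop through both vertices can be formed in three ways. In one of them each vertex takes one leg of the operator, and in the other two a single vertex takes both. Alternatively, each leg carries a loop of its own. Hence
\begin{equation}\label{Ttoy}
\TT\tr\phi^2=\text{const}+\lambda^2\Big(3\tr\phi^2+\frac1N(\tr\phi)^2\Big)+O(\lambda^3)\,.
\end{equation}
In the free theory $\tr\phi^2$ and $(\tr\phi)^2$ each have the connected $2$-point function $2$, and the mixed one is $2/N$. From \eqref{main} and \eqref{sym} we obtain
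\begin{equation}\label{toy}
\begin{aligned}
\W_{\ge1}&=\langle\Op\,\TT\Op\rangle_c=\lambda^2\Big(6+\frac2{N^2}\Big)+O(\lambda^3)\,,\\
\W_{\ge2}&=\langle(\TT\Op)(\TT\Op)\rangle_c=\lambda^4\Big(18+\frac{14}{N^2}\Big)+O(\lambda^5)\,.
\end{aligned}
\end{equation}

These numbers can be checked by counting diagrams. Any cut between the two operators contains an even number of lines, so Appendix \ref{app} applies. The leading diagrams are therefore ladders of $w$ layers. Each layer is one of the four structures in \eqref{Ttoy}, and the last pair of lines is contracted in two ways. This gives $2\cdot4^w$ diagrams. The $2\cdot3^w$ diagrams in which every layer is a single loop are planar. For $w=1,2$ the others have genus one, in agreement with \eqref{toy}.

\subsection{Planar contributions to all orders}

We parameterize $z=\mu(\zeta+\zeta^{-1})$ with $|\zeta|<1$ and $\mu^2=2/(1+\sqrt{1+12\lambda})$. The planar resolvent \cite{BIPZ} is
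\begin{equation}
\omega(z)=\frac{\zeta+\beta\zeta^3}{\mu}\,,\qquad
\beta=\lambda\mu^4=\frac13\,\frac{\sqrt{1+12\lambda}-1}{\sqrt{1+12\lambda}+1}\,.
\end{equation}
A basis of single-trace operators is defined by
\begin{equation}
\tr\log(z-\phi)=N\log\frac\mu\zeta-\sum_{k\ge1}\frac{\zeta^k}{\sqrt k}\,\Op_k\,.
\end{equation}
Below, $\simeq$ denotes equality up to terms that depend on only one of $z_1,z_2$. The planar $2$-point function is \cite{AJM}
\begin{equation}\label{ajm}
\langle\tr\log(z_1-\phi)\,\tr\log(z_2-\phi)\rangle_c\simeq\log\frac{\zeta_1-\zeta_2}{z_1-z_2}\simeq-\log(1-\zeta_1\zeta_2)\,.
\end{equation}
Thus $\mathsf G$ is the unit matrix in this basis, and $\mathsf T=\mathsf W$.

The cylinder formula of \cite{CMSS,BGF} writes the derivative $\partial_{z_1}\partial_{z_2}$ of \eqref{ajm} as
\begin{equation}
\omega'(z_1)\,\omega'(z_2)\,\mathcal R\big(\omega(z_1),\omega(z_2)\big)
+\partial_{z_1}\partial_{z_2}\log\frac{\omega(z_1)-\omega(z_2)}{z_1-z_2}\,.
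\end{equation}
Here $\mathcal R$ generates the connected planar double-trace Green functions. The first term sums the diagrams in which no face touches both operators, so it is the wrapping part. Subtracting the second term from \eqref{ajm} gives
\begin{equation}\label{grunsky}
\sum_{k,l\ge1}\mathsf T_{kl}\,\frac{\zeta_1^k\zeta_2^l}{\sqrt{kl}}\simeq-\log\Big(1+\beta\big(\zeta_1^2+\zeta_1\zeta_2+\zeta_2^2\big)\Big)\,.
\end{equation}
By \eqref{planar}, the powers of this matrix sum the planar diagrams with at least $w$ wrappings. For instance, $\mathsf T_{22}=3\beta^2$ and $\Op_2=\tr\phi^2/(\sqrt2\mu^2)+\text{const}$. The planar wrapping part for $\tr\phi^2$ is then $6\lambda^2\mu^{12}$, and its double wrapping starts with $18\lambda^4$, as in \eqref{toy}.

We now use Grunsky's inequality \cite[Chapter 3]{Pommerenke}. Let $\varphi$ be holomorphic and injective on the unit disc, and write
\begin{equation}
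\log\frac{\varphi(\zeta_1)-\varphi(\zeta_2)}{\zeta_1-\zeta_2}=\sum_{k,l\ge0}c_{kl}\,\zeta_1^k\zeta_2^l\,.
\end{equation}
Then the matrix $(\sqrt{kl}\,c_{kl})_{k,l\ge1}$ has operator norm at most one.

For $\varphi=\zeta+\beta\zeta^3$ this matrix is $-\mathsf T$, and $\varphi$ is injective if $|3\beta|<1$. A matrix element of $\mathsf T$ between unit vectors of finite support is a polynomial in $\beta$ that vanishes at $\beta=0$. The Schwarz lemma therefore gives $\|\mathsf T\|\le|3\beta|$. The entries of $\mathsf T^w$ are bounded limits of the polynomials obtained by truncating $\mathsf T$, so they are holomorphic for $|3\beta|<1$. This disc is the image of the cut plane $\lambda\notin(-\infty,-\frac1{12}]$.

The perturbation series for $\mathsf W_{\ge w}$ thus continues analytically to the whole cut plane, where
\begin{equation}
\big|(\mathsf W_{\ge w})_{kl}\big|\le\left|\frac{\sqrt{1+12\lambda}-1}{\sqrt{1+12\lambda}+1}\right|^{\,w}\,.
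\end{equation}
In particular, the expansion in the wrapping number converges geometrically for every $\lambda>0$. The planar expansion in $\lambda$ has radius of convergence $\frac1{12}$.

\section{Conclusions}

We have extended the identification of wrapping diagrams in \cite{ST} from the planar limit to all genera, and we have resolved it by the wrapping number. A diagram is wrapping precisely if no face touches both operators. Two constant matrices select these diagrams in the $U(N)$ theory whenever any spectators can do so.

The main result is \eqref{main}. It expresses all multiple wrappings through one operator, which is obtained from the action by enlarging the gauge group to $U(2N|N)$. The role that the graph-building operator plays in the planar fishnet theory is thereby taken over by $\TT$ in any theory of the form \eqref{action}, at finite $N$.

Like any classification of individual diagrams, the splitting by wrapping number may depend on the gauge and on the choice of fields. We have not computed new anomalous dimensions in $\mathcal N=4$ SYM. A natural next step is to compare the spectrum of $\mathsf T$ in that theory with the expansion in mirror particles, and to study its first non-planar correction using \eqref{Tdef}.

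\appendix
\section{Counting rules for multiple wrapping}\label{app}

Let both operators be single traces of length $R$. We call a diagram \emph{irreducible} if at least $R$ lines have to be cut to disconnect them. This is automatic if there is a conserved charge under which every field has charge at most one in absolute value, and the operators have charges $\pm R$. An example is the $SU(2)$ subsector of $\mathcal N=4$ SYM, with the sum of the two R-charges carried by its scalars. We show the following.

\emph{An irreducible diagram of order $g^{2\ell}$ with genus $H$ and wrapping number $w\ge1$ exists if and only if}
\begin{equation}\label{onset}
\ell\ge\max\big(Rw,\;2H+w+1-R\big)\,.
\end{equation}
\emph{For $\ell=Rw$ it is a ladder of $w$ wrapping interactions of order $g^{2R}$, in which consecutive layers are joined by exactly $R$ lines.}

The case $H=0$, $w=1$ is the bound of \cite{ST}. Existence refers to the class of theories \eqref{action}, and cancellations may delay the onset in a particular theory.

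\subsection{The lower bound}

With $V$ interaction vertices the diagram has $P=\ell+V+R$ lines. Euler's relation $2-2H=V+2-P+F$ becomes
\begin{equation}\label{euler}
F=\ell+R-2H\,.
\end{equation}
The function $d$ takes all values $0,\dots,w$, so $F\ge w+1$. This is the second bound in \eqref{onset}.

For $1\le j\le w$ we divide the vertices into three sets. Those in $X_j^-$ touch only faces with $d<j$, and those in $X_j^+$ touch only faces with $d\ge j$. The remaining ones form $X_j$. They are interaction vertices at which $d$ takes exactly the values $j-1$ and $j$, so the sets $X_j$ are disjoint.

We have $\Op_1\in X_j^-$ and $\Op_2\in X_j^+$, and no line joins $X_j^-$ to $X_j^+$. By irreducibility, at least $R$ lines join $X_j$ to $X_j^-$, and at least $R$ join it to $X_j^+$. Each vertex in $X_j$ has at least two further legs, namely those that separate $d=j-1$ from $d=j$. A vertex with $k+2$ legs is of order $g^k$, so $X_j$ contributes at least $2R$ powers of $g$. Summing over $j$ gives $\ell\ge Rw$.

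If $\ell=Rw$, all these estimates are equalities. Every interaction vertex then lies in some $X_j$ and has exactly two separating legs. Hence $X_j$ consists of disjoint loops, with $R$ lines to $X_j^-$ and $R$ lines to $X_j^+$. A line from $X_j$ to $X_j^-$ has $d=j-1$ on both sides. It must therefore end on $X_{j-1}$, or on $\Op_1$ if $j=1$. The lines from $X_w$ to $X_w^+$ end on $\Op_2$. This is the ladder structure.

\subsection{Diagrams that attain the bound}

Cubic vertices suffice. We start from $R$ lines that run from $\Op_1$ to $\Op_2$. They make every diagram below irreducible. Let the $R$-cycles $\sigma_0$ and $\sigma_{w+1}$ describe their cyclic order, from left to right, at the two operators.

For $j=1,\dots,w$ we place two consecutive vertices on each line and choose a permutation $\sigma_j\in S_R$. We join the right side of the second vertex on line $r$ to the left side of the first vertex on line $\sigma_j(r)$. The faces between layers $j$ and $j+1$ correspond to the cycles of $\pi_j=\sigma_j^{-1}\sigma_{j+1}$, for $j=0,\dots,w$, and they have $d=j$. The diagram has $\ell=Rw$, wrapping number $w$, and $F_0=\sum_j\#\pi_j$ faces.

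The only constraint on the $\pi_j$ is $\pi_0\cdots\pi_w=\sigma_0^{-1}\sigma_{w+1}$. Every even permutation in $S_R$ is a product of two $R$-cycles \cite{Bertram}, so it suffices that $\pi_0\cdots\pi_w$ is even. With $F_*=R(w+1)$, we thus obtain every $F_0$ with $w+1\le F_0\le F_*$ and $F_0\equiv F_*$ modulo $2$.

Three operations insert further lines without changing the wrapping number.
\begin{enumerate}
\item[(a)] A small arc beside an existing line maps $(\ell,F)$ to $(\ell+1,F+1)$.
\item[(b)] Two crossing arcs beside an existing line map $(\ell,F)$ to $(\ell+2,F)$.
\item[(c)] A line between two different faces with the same $d$ merges them, and maps $(\ell,F)$ to $(\ell+1,F-1)$.
\end{enumerate}
Now let $\ell$ and $H$ obey \eqref{onset}, and define $F\ge w+1$ by \eqref{euler}. There are three cases.
\begin{itemize}
\item If $F\ge F_*$, we start from $F_0=F_*$. We apply (a) $F-F_*$ times and (b) $H$ times.
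\item If $F<F_*$ and $\ell-Rw$ is even, we start from $F_0=F$ and apply (b) $(\ell-Rw)/2$ times.
\item If $F<F_*$ and $\ell-Rw$ is odd, we start from $F_0=F+1$. Since $F_0>w+1$, two faces have the same $d$. We apply (c) once and (b) $(\ell-Rw-1)/2$ times.
\end{itemize}
In each case the result has order $g^{2\ell}$ and $F$ faces. By \eqref{euler} its genus is $H$.

\begin{thebibliography}{99}
\footnotesize
\bibitem{Maldacena} J.~Maldacena, Adv.\ Theor.\ Math.\ Phys.\ 2 (1998) 231, hep-th/9711200.
\bibitem{MZ} J.~A.~Minahan and K.~Zarembo, JHEP 03 (2003) 013, hep-th/0212208.
\bibitem{BDS} N.~Beisert, V.~Dippel and M.~Staudacher, JHEP 07 (2004) 075, hep-th/0405001.
\bibitem{ST} C.~Sieg and A.~Torrielli, \emph{Wrapping interactions and the genus expansion of the 2-point function of composite operators}, Nucl.\ Phys.\ B 723 (2005) 3, hep-th/0505071.
\bibitem{FSSZ} F.~Fiamberti, A.~Santambrogio, C.~Sieg and D.~Zanon, Phys.\ Lett.\ B 666 (2008) 100, arXiv:0712.3522.
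\bibitem{BJ} Z.~Bajnok and R.~A.~Janik, Nucl.\ Phys.\ B 807 (2009) 625, arXiv:0807.0399.
\bibitem{QSC} N.~Gromov, V.~Kazakov, S.~Leurent and D.~Volin, Phys.\ Rev.\ Lett.\ 112 (2014) 011602, arXiv:1305.1939.
\bibitem{FSW} J.~Fokken, C.~Sieg and M.~Wilhelm, JHEP 09 (2014) 078, arXiv:1405.6712.
\bibitem{GK} \"O.~G\"urdo\u{g}an and V.~Kazakov, Phys.\ Rev.\ Lett.\ 117 (2016) 201602, arXiv:1512.06704.
\bibitem{CMSS} B.~Collins, J.~A.~Mingo, P.~\'Sniady and R.~Speicher, \emph{Second order freeness and fluctuations of random matrices III}, Doc.\ Math.\ 12 (2007) 1, math/0606431.
\bibitem{BGF} G.~Borot and E.~Garcia-Failde, \emph{Simple maps, Hurwitz numbers, and topological recursion}, Commun.\ Math.\ Phys.\ 380 (2020) 581, arXiv:1710.07851.
\bibitem{BG} J.~Bouttier and E.~Guitter, \emph{Planar maps and continued fractions}, Commun.\ Math.\ Phys.\ 309 (2012) 623, arXiv:1007.0419.
\bibitem{KKMW} H.~Kawai, N.~Kawamoto, T.~Mogami and Y.~Watabiki, Phys.\ Lett.\ B 306 (1993) 19, hep-th/9302133.
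\bibitem{Watabiki} Y.~Watabiki, Nucl.\ Phys.\ B 441 (1995) 119, hep-th/9401096.
\bibitem{Vafa} C.~Vafa, \emph{Brane/anti-brane systems and $U(N|M)$ supergroup}, hep-th/0101218.
\bibitem{OT} T.~Okuda and T.~Takayanagi, \emph{Ghost D-branes}, JHEP 03 (2006) 062, hep-th/0601024.
\bibitem{tHooft} G.~'t~Hooft, Nucl.\ Phys.\ B 72 (1974) 461.
\bibitem{BK} E.~Babson and D.~N.~Kozlov, \emph{Complexes of graph homomorphisms}, Israel J.\ Math.\ 152 (2006) 285.
\bibitem{BIPZ} E.~Br\'ezin, C.~Itzykson, G.~Parisi and J.-B.~Zuber, Commun.\ Math.\ Phys.\ 59 (1978) 35.
\bibitem{AJM} J.~Ambj{\o}rn, J.~Jurkiewicz and Yu.~M.~Makeenko, Phys.\ Lett.\ B 251 (1990) 517.
\bibitem{Pommerenke} Ch.~Pommerenke, \emph{Univalent Functions}, Vandenhoeck \& Ruprecht, G\"ottingen, 1975.
\bibitem{Bertram} E.~Bertram, \emph{Even permutations as a product of two conjugate cycles}, J.\ Combin.\ Theory A 12 (1972) 368.
\end{thebibliography}

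\end{document}
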